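\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\textbf{Hochschild structures and Hodge numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hochschild structure of a smooth projective complex variety consists of its Hochschild cohomology algebra, its Hochschild homology as a module over this algebra, the Mukai pairing and the rational structure. It is an invariant of the derived category, and recent progress on Kontsevich's conjecture on the derived invariance of Hodge numbers rests on it. We find, in every dimension $n$, all the linear combinations of Hodge numbers which are determined by the Hochschild structure together with the Chern numbers. For $n\geq 6$ they form a space of dimension $2n+3$, out of $\lfloor (n+2)^2/4\rfloor$. The undetermined part is an ideal of the Hodge ring with two generators. We realize these by a pair of sixfolds and a pair of sevenfolds with trivial canonical bundle. In particular, the known invariance of $h^{p,0}$ for $p\leq 2$ and for $p\geq n-2$ cannot be extended to any other $p$ by means of this structure when $n\geq 7$.
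\end{abstract}

\section*{Introduction}

This paper measures how much of the Hodge theory of a variety can be recovered from the Morita invariant structures on its Hochschild homology. The starting point is the comparison theorem of To\"en and Vezzosi \cite{tv}. In characteristic zero, it identifies the functions on the derived loop space $LX$, with their multiplication and their circle action, with the de Rham algebra of $X$. For a smooth projective complex variety this gives a multiplicative HKR isomorphism
$$HH_k(X)\simeq \bigoplus_{p-q=k}H^q(X,\Omega^p_X).$$
The left hand side depends only on the derived category of $X$, whereas its multiplication and its decomposition do not. A conjecture attributed to Kontsevich \cite{ko} predicts that the dimensions $h^{p,q}$ of the summands are nevertheless derived invariants.

A large multiplicative structure does survive a derived equivalence. Hochschild cohomology is an algebra, and it acts on Hochschild homology, which carries in addition the Mukai pairing and a rational structure. Following \cite{ca}, but with the rational structure included, we call these data the \emph{Hochschild structure} $\HS(X)$ (see \S 1). They are known to determine several combinations of Hodge numbers, and we ask for the complete list. We allow the Chern numbers as further data. Thus a function of $n$-dimensional varieties is said to be \emph{determined} if it takes the same value on any two varieties with isomorphic Hochschild structures and equal Chern numbers. Put
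$$d_k=\sum_{p-q=k}h^{p,q},\qquad s_k=\sum_{p-q=k}(-1)^qh^{p,q},\qquad \chi_p=\sum_q(-1)^qh^{p,q}.$$
Our main result (see \ref{t1}) is the following.

\begin{thm}\label{ti}
In every dimension, a rational linear combination of Hodge numbers is determined if and only if, modulo the Hodge symmetries, it is a linear combination of the $d_k$, the $s_k$, the $\chi_p$, and $h^{0,0}$, $h^{1,0}$, $h^{2,0}$.
\end{thm}

The pairs of varieties which rule out all the other combinations are explicit. Their Chern numbers vanish, and the isomorphisms between their Hochschild structures are induced by algebraic cycles. For individual Hodge numbers we obtain the following (see \ref{cor}).

\begin{cor}\label{ci}
In dimension $n\geq 9$ the determined Hodge numbers are, up to symmetry, exactly
$$h^{0,0},\quad h^{1,0},\quad h^{2,0},\quad h^{n-2,0},\quad h^{n-1,0},\quad h^{n,0},\quad h^{n-3,1},\quad h^{n-1,1}.$$
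Even among varieties with trivial canonical bundle, $b_2$ is not determined for $n\geq 6$, and $h^{p,0}$ is not determined for $n\geq 7$ and $3\leq p\leq n-3$.
\end{cor}

The sufficiency in Theorem \ref{ti} is due to others. The derived invariance of the $d_k$ is classical, and that of $h^{1,0}$ is a theorem of Popa and Schnell \cite{ps}. Antieau used the signature to settle the case of fourfolds \cite{an}. Abuaf then proved the invariance of the $s_k$ \cite{ab1} and of $h^{2,0}$ \cite{ab2}. We give short proofs, adapted from Abuaf's, because we need these results for isomorphisms which do not come from a functor.

Our contribution is that the list is complete. The introduction of \cite{ab2} proposes to reach $h^{3,0}$, and further Hodge numbers, by combining the Hochschild action with the Hodge--Riemann relations on a variety and on its powers. Theorem \ref{ti} shows that these ingredients alone cannot do so. The closest earlier negative result in characteristic zero that we know of is an example of Konovalov \cite[Ex.~8.14]{kon}: two fivefolds with full exceptional collections have the same localizing motive and different $h^{1,1}$. That example concerns additive invariants, which do not include Hochschild cohomology. In positive characteristic the conjecture itself fails \cite{adbr}.

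The proof follows the method by which Kotschick and Schreieder solved Hirzebruch's problem on topological invariance \cite{ks}. Differences of Hodge polynomials of indistinguishable varieties span an ideal in the Hodge ring, which is a polynomial ring in three variables. The known invariants confine it to an ideal with two generators, of degrees six and seven. The difficulty is to realize both generators in exactly these dimensions. For this we observe that the Hochschild structures of certain odd-dimensional Calabi--Yau varieties have a whole symplectic group of automorphisms, which ignores the cohomological degree. Two finite group actions can then have isomorphic Hochschild structures on their invariants, although these invariants lie in different degrees. The seven-dimensional example uses one more idea: we match two involutions of a threefold only up to sign, and the sign disappears on the square of the threefold.

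We neither prove nor disprove Kontsevich's conjecture, and we do not claim that our pairs are derived equivalent. We also leave open which combinations of the $\chi_p$ are determined by the Hochschild structure without the Chern numbers.

\bigskip

\textbf{Notations:} A \emph{variety} is smooth, connected and projective over $\C$. For a variety $X$ we put
$$H(X)=H^*(X,\Q),\qquad H_k(X)=\bigoplus_{p-q=k}H^{p,q}(X),\qquad HT^j(X)=\bigoplus_{r+s=j}H^s(X,\Lambda^rT_X).$$
The degree of a class $v$ is $|v|$; on $H_k(X)$ it has the parity of $k$. The \emph{Hodge symmetries} in dimension $n$ are $h^{p,q}=h^{q,p}=h^{n-p,n-q}$. Hodge polynomials are written in variables $x,y$, and $t=xy$. We fix an elliptic curve $E$, and write $E[2]$ for its $2$-torsion subgroup.

\section{Hochschild structures}

Let $X$ be a variety of dimension $n$. Vectors of type $(1,0)$ act on differential forms by interior product, and $(0,1)$-forms act by exterior product. These operators anticommute. On Dolbeault cohomology they define an action $a\mapsto\iota_a$ of the graded algebra $HT^*(X)$ on $H(X)_{\C}$, and $HT^j$ sends $H_k$ to $H_{k-j}$. For homogeneous classes put
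$$(u,v)=i^{|u|}\int_Xuv,\qquad \langle u,v\rangle=(u,e^{c_1(X)/2}v),$$
and extend bilinearly. The second form is the Mukai pairing.

\begin{df}\label{d1}
The \emph{Hochschild structure} $\HS(X)$ consists of the space $H(X)$, the decomposition $H(X)_\C=\bigoplus_k H_k(X)$, the Mukai pairing, and the graded algebra $HT^*(X)$ with its action. For $X$ and $Y$ of the same dimension, an \emph{isomorphism} $\HS(X)\to\HS(Y)$ is a pair $(F,\varphi)$ such that
\begin{enumerate}
\item $F:H(X)\to H(Y)$ is a $\Q$-linear isomorphism which preserves the $H_k$ and the Mukai pairing;
\item $\varphi:HT^*(X)\to HT^*(Y)$ is an isomorphism of graded algebras;
\item $F\iota_a=\iota_{\varphi(a)}F$ for all $a\in HT^*(X)$.
\end{enumerate}
It is \emph{algebraic} if $F$ is induced by an algebraic cycle on $X\times Y$ with rational coefficients, not necessarily of pure dimension.
\end{df}

The HKR isomorphisms, corrected by the square root of the Todd class, identify $HT^*(X)$ and its module $H(X)_\C$ with Hochschild cohomology and homology \cite{crv}. Every $\C$-linear equivalence $D^b(X)\simeq D^b(Y)$ induces an algebraic isomorphism of Hochschild structures, with $F$ the cohomological Fourier--Mukai transform (see \cite[\S 5.2]{hu}, \cite{ms} and \cite[\S 2.1]{ab2}). These facts motivate the definition, but we shall not use them.

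\begin{lem}\label{l1}
\begin{enumerate}
\item We have $(v,u)=(-1)^n(u,v)$, and $(cu,v)=-(u,cv)$ for $c\in H^2(X,\C)$.
\item For $a\in HT^j(X)$ we have $(\iota_au,v)=i^j(-1)^{j|u|}(u,\iota_av)$.
\item An isomorphism of Hochschild structures preserves $(-,-)$.
\end{enumerate}
\end{lem}

\textit{Proof:} Point $(1)$ follows from graded commutativity. For $(2)$ we compute with forms. Let $g$ be the exterior product with a $1$-form or the interior product with a vector. In both cases $(gu,v)=i(-1)^{|u|}(u,gv)$; in the second case one applies the Leibniz rule to $u\wedge v=0$, where $|u|+|v|=2n+1$. This identity holds pointwise for the integrands. Apply it $j$ times to a product $g_1\cdots g_j$ of anticommuting operators of this kind. The sign $(-1)^{j(j-1)/2}$ due to the changes of degree cancels the sign due to the reversal of the product, which gives $(2)$.

By $(1)$ we have $\langle v,u\rangle=(-1)^n\langle u,e^{-c_1}v\rangle$. An isometry for the Mukai pairing therefore commutes with $e^{-c_1}$. It then commutes with the logarithm of this unipotent operator, and so with $e^{c_1/2}$. This gives $(3)$.
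\hfill $\Box$ \\

If a finite group $G$ acts on a variety $Z$, we write $\HS(Z)^G$ for the data obtained by taking invariants and restricting the pairing. Isomorphisms of such data are defined as in \ref{d1}. Suppose that $G$ is the group of a connected \'etale cover $E_G\to E$; such a cover exists when $G$ is abelian with at most two generators. The diagonal action on $Z\times E_G$ is free, and we put
$$Z_G=(Z\times E_G)/G.$$

\begin{lem}\label{l2}
\begin{enumerate}
\item Isomorphisms $\HS(X)\simeq\HS(Y)$ and $\HS(X')\simeq\HS(Y')$ induce an isomorphism $\HS(X\times X')\simeq \HS(Y\times Y')$.
\item An isomorphism $\HS(Z)^G\simeq\HS(Z)^{G'}$ induces an isomorphism $\HS(Z_G)\simeq\HS(Z_{G'})$.
\item The Hodge polynomial of $Z_G$ is $(1+x)(1+y)$ times that of $H(Z)^G$. The Chern numbers of $Z_G$ vanish. If $G$ fixes a holomorphic volume form on $Z$, the canonical bundle of $Z_G$ is trivial.
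\end{enumerate}
\end{lem}

\textit{Proof:} By the K\"unneth formula, each piece of $\HS(X\times X')$ is the tensor product of the corresponding pieces for $X$ and $X'$, with signs which depend only on parities. Isomorphisms preserve parity, so $(1)$ follows.

The group $G$ acts on $E_G$ by translations, and pull-back identifies $H(E)$ and $HT^*(E)$ with $H(E_G)$ and $HT^*(E_G)$. Hence
$$H(Z_G)=H(Z)^G\otimes H(E),\qquad HT^*(Z_G)=HT^*(Z)^G\otimes HT^*(E).$$
Both $Z\times E_G\to Z_G$ and $E_G\to E$ have degree $|G|$, so the pairing of $Z_G$ is the tensor product of those of $Z$ and $E$. This proves $(2)$ and the first assertion of $(3)$. The Chern classes of $Z\times E_G$ come from $Z$, so its Chern numbers vanish, and so do those of $Z_G$. Finally, an invariant volume form on $Z$, multiplied by one on $E_G$, descends to $Z_G$.
\hfill $\Box$ \\

We next rewrite the Hodge--Riemann relations. Define a sesquilinear form on $H(X)_\C$ by
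$$Q(u,v)=(-1)^{\lfloor k/2\rfloor}(u,\bar v)\qquad (u\in H_k(X)).$$
The $H_k$ are orthogonal for $Q$, and $Q$ is preserved by isomorphisms of Hochschild structures.

Let $L$ be the product with a K\"ahler class, and let $\eta$ act as $d-n$ on $H^d$. Complete them to the Lefschetz triple $(L,\eta,\Lambda)$. These three real operators preserve each $H_k$. The first two are skew for $(-,-)$, hence so is $\Lambda$, which they determine. Put
$$N=-i(L-\Lambda),\qquad w=\exp\big(\tfrac{\pi}{2}(L-\Lambda)\big)=i^{N}.$$
The element $N$ is conjugate to $\eta$ under $SL_2(\C)$. If $\alpha$ is primitive of degree $d$ and $m=n-d$, then
$$w\Big(\frac{L^r\alpha}{r!}\Big)=(-1)^r\frac{L^{m-r}\alpha}{(m-r)!}.$$
We claim that $P(u,v)=Q(u,wv)$ is a positive definite Hermitian form. The pieces of the Lefschetz and Hodge decompositions are orthogonal for $P$. For $\alpha$ primitive of type $(p,q)$ and $k=p-q$, we have $(-1)^{\lfloor k/2\rfloor}i^d=i^{p-q}(-1)^{d(d-1)/2}$. So $P(L^r\alpha,L^r\alpha)$ is a positive multiple of
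$$i^{p-q}(-1)^{d(d-1)/2}\int_XL^m\alpha\,\bar\alpha,$$
and the claim is the Hodge--Riemann inequality. The operator $N$ is self-adjoint for $P$.

\begin{prop}\label{p1}
If $\HS(X)\simeq\HS(Y)$, then $X$ and $Y$ have the same $d_k$, the same $s_k$, the same $h^{1,0}$ and the same $h^{2,0}$.
\end{prop}

\textit{Proof:} We have $d_k=\dim H_k$. If $n-k$ is odd, then $s_k=0$ by the Hodge symmetries. If $n-k$ is even, then $w$ is a $P$-self-adjoint involution of $H_k$. So $Q$ is Hermitian on $H_k$, with signature
$$\tr(w|H_k)=\tr(i^\eta|H_k)=i^{k-n}s_k.$$
This proves the invariance of $s_k$.

Let $j\in\{1,2\}$, and let $\mathfrak a\subset \mathrm{End}(H(X)_\C)$ be the image of $HT^j(X)$. The image of $H^{j-r}(X,\Lambda^rT_X)$ has weight $j-2r$ for $\mathrm{ad}\,\eta$. The space $\mathfrak a$ is also stable under $\mathrm{ad}\,L$: up to sign, $[L,\iota_a]$ is the action of the contraction of $a$ with the K\"ahler class. So the $\mathfrak{sl}_2$-module generated by $\mathfrak a$ is $\mathfrak b=\sum_r(\mathrm{ad}\,\Lambda)^r\mathfrak a$. Its weights are at most $j$ and congruent to $j$ modulo $2$, and its weight $j$ part consists of the products with classes in $H^j(X,\mathcal O_X)$. As $N$ is conjugate to $\eta$, the eigenvalues of $\mathrm{ad}\,N$ on $\mathfrak b$ lie in $\{-j,-j+2,\dots,j\}$, and the eigenspace for $j$ has dimension $h^{0,j}(X)$.

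Let $(F,\varphi)$ be an isomorphism, and let $\beta\in H^j(Y,\mathcal O_Y)$. The operator $R=F^{-1}\iota_\beta F$ lies in $\mathfrak a$. Write $R=\sum_\mu R_\mu$ with $[N,R_\mu]=\mu R_\mu$. We show that the linear map $\beta\mapsto R_j$ is injective. This gives $h^{0,j}(Y)\leq h^{0,j}(X)$, and equality follows by symmetry.

Let $R^\dagger$ and $R^*$ be the adjoints of $R$ for $Q$ and for $P$. By Lemma \ref{l1}(2), $Q(Ru,v)$ equals $-iQ(u,\bar Rv)$ if $j=1$, and $Q(u,\bar Rv)$ if $j=2$. Since $F$ is real, $F\bar RF^{-1}$ is the product with $\bar\beta$. Therefore $RR^\dagger$ is nilpotent, and $[R,R^\dagger]=0$ if $j=2$. On the other hand
$$R^\dagger=wR^*w^{-1}=\sum_\mu i^{-\mu}R_\mu^*.$$
Put $\|R_\mu\|^2=\tr(R_\mu R_\mu^*)$. Then
$$\tr(RR^\dagger)=\sum_\mu i^{-\mu}\|R_\mu\|^2,\qquad \tr(N[R,R^\dagger])=\sum_\mu \mu\, i^{-\mu}\|R_\mu\|^2.$$
For $j=1$ the first trace vanishes, so $\|R_1\|=\|R_{-1}\|$. For $j=2$ both vanish, so $\|R_0\|^2=\|R_2\|^2+\|R_{-2}\|^2$ and $\|R_2\|=\|R_{-2}\|$. In both cases $R_j=0$ forces $R=0$, and then $\beta=\iota_\beta(1)=0$.
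\hfill $\Box$

\section{Calabi--Yau quotients and their Hochschild structures}

In this section we construct the two pairs of varieties on which the main theorem depends. Put
$$\delta=(1-t)^2(1+t),$$
and write $h(X)=\sum h^{p,q}(X)x^py^q$.

\begin{prop}\label{p2}
For $n=6$ and $n=7$ there are varieties $X_n$, $Y_n$ of dimension $n$, with trivial canonical bundles and vanishing Chern numbers, and an algebraic isomorphism $\HS(X_n)\simeq\HS(Y_n)$, such that
\begin{align*}
h(X_6)-h(Y_6)&=32\,\delta\,(1+x)(1+y)\,xy,\\
h(X_7)-h(Y_7)&=2\,\delta\,(1+x)(1+y)\,(x+y)(x^2+6xy+y^2).
\end{align*}
\end{prop}

The proof takes five steps. \\

\textbf{First step:} Let $Z$ be a variety of odd dimension $d$ with a holomorphic volume form $\Omega$. Assume that the even cohomology $M\subset H(Z)$ is spanned by algebraic classes. Then $H_0(Z)=M_\C$, and $H_k(Z)=0$ for every even $k\neq0$. The Mukai pairing is $(-,-)$. By Lemma \ref{l1}(1) it restricts to a rational symplectic form on $M$.

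Let $\theta\in Sp(M)$. Define $F_\theta$ to be $\theta$ on $M$ and the identity on odd cohomology. We show that $F_\theta$ underlies an algebraic automorphism of $\HS(Z)$.

It is an isometry and it preserves the $H_k$. The map $a\mapsto\iota_a\Omega$ is an isomorphism $HT^j(Z)\to H_{d-j}(Z)$. So $HT^*(Z)$ acts faithfully, and its odd part is $HT^d(Z)$. Define a graded linear automorphism $\varphi$ of $HT^*(Z)$ by
$$\iota_{\varphi(a)}\Omega=F_\theta(\iota_a\Omega).$$
We check that $F_\theta\iota_a=\iota_{\varphi(a)}F_\theta$. This is clear if $a$ is a scalar. If $a$ has even degree $j>0$, then $\varphi(a)=a$. Moreover $\iota_a$ preserves odd cohomology and sends $M_\C$ to $H_{-j}=0$, so it commutes with $F_\theta$.

If $a$ has degree $d$, then $\iota_a$ and $\iota_{\varphi(a)}$ vanish on $H_k$ unless $k=d$ or $k=0$. On $H_d=\C\Omega$ the identity is the definition of $\varphi$. For $v\in H_0$ we must show that $\iota_av=\iota_{\varphi(a)}\theta v$. Both classes lie in the line $H_{-d}$, which is dual to $\C\Omega$. By Lemma \ref{l1}(2), it is enough to note that
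$$(\iota_{\varphi(a)}\Omega,\theta v)=(\theta\iota_a\Omega,\theta v)=(\iota_a\Omega,v).$$

Since the action is faithful, the identity just proved implies that $\varphi$ is multiplicative. Finally $F_\theta-\mathrm{id}$ is induced by a class in $M\otimes M$, so $F_\theta$ is algebraic. \\

\textbf{Second step:} We recall the Kummer construction of Cynk and Hulek \cite{ch}, and compute the action of translations on its cohomology. It produces varieties $Z_k$ of dimension $k$, each with a volume form and an involution $\kappa_k$. The involution changes the sign of the form, and its fixed locus is a smooth divisor $D_k$. Put $V_k=Z_k/\kappa_k$.

One starts from $Z_1=E$ and $\kappa_1=-1$. Given $Z_k$, the involution $(\kappa_k,-1)$ of $Z_k\times E$ has fixed locus $D_k\times E[2]$, of codimension two. Blow up this locus, and let $Z_{k+1}$ be the quotient by the lifted involution. It is smooth and projective, and the product volume form descends to a volume form on it. Let $\kappa_{k+1}$ be induced by $(\mathrm{id},-1)$. Its fixed locus is the image of the strict transforms of $Z_k\times E[2]$ and $D_k\times E$, which are disjoint. Thus
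$$D_{k+1}=(V_k\times E[2])\sqcup(D_k\times\PP^1).$$
The group $E[2]^k$ acts on $Z_k$ by translations and commutes with $\kappa_k$, and the whole construction is equivariant.

Let $H^\pm$ denote the eigenspaces of the involution. The blow-up formula gives
\begin{align*}
H^-(Z_{k+1})&=H^-(Z_k)\otimes H^1(E),\\
H^+(Z_{k+1})&=\big(H^+(Z_k)\otimes H(\PP^1)\big)\oplus H^{*-2}(D_k\times E[2]).
\end{align*}
By induction $H^-(Z_k)=H^1(E)^{\otimes k}$, with trivial action of $E[2]^k$. Also by induction, $H^+(Z_k)=H(V_k)$ and $H(D_k)$ are spanned by algebraic classes.

Fix $\gamma=(\gamma_1,\gamma_2,\dots)$ with $\gamma_l\in E[2]$. Let $a_l$ be the number of fixed points of $\gamma_l$ on $E[2]$; it is $4$ if $\gamma_l=0$, and $0$ otherwise. Put
$$v_k=\sum_m\tr(\gamma|H^m(V_k))\,\xi^m,\qquad e_k=\sum_m\tr(\gamma|H^m(D_k))\,\xi^m.$$
Then $v_1=1+\xi^2$ and $e_1=a_1$, and
$$v_{k+1}=(1+\xi^2)v_k+a_{k+1}\xi^2e_k,\qquad e_{k+1}=a_{k+1}v_k+(1+\xi^2)e_k.$$
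Hence $v_k+\xi e_k=\prod_{l\leq k}(1+a_l\xi+\xi^2)$, and $v_k$ is the even part of this product.

Now take $Z=Z_5$. Its even cohomology is $M=H^+(Z)$, so the first step applies. If $\gamma\in E[2]^5$ has exactly $c$ zero coordinates, we obtain
\begin{equation}\label{trace}
\sum_p\tr(\gamma|H^{2p}(Z))\,t^p=(1+t)^5+16\binom c2t(1+t)^3+256\binom c4t^2(1+t).
\end{equation}

\textbf{Third step:} Choose a nonzero $\tau\in E[2]$, and consider the subgroups
$$G=E[2]\times0\times0\times0\times0,\qquad G'=\{0,(\tau,\tau,\tau,\tau,\tau)\}$$
of $E[2]^5$. The values of $c$ are $5,4,4,4$ on $G$, and $5,0$ on $G'$. Averaging (\ref{trace}), we find that the Hodge polynomials of $M^G$ and $M^{G'}$ are respectively
\begin{gather*}
(1+t)^5+112\,t(1+t)^3+512\,t^2(1+t),\\
(1+t)^5+80\,t(1+t)^3+640\,t^2(1+t).
\end{gather*}
Their difference is $32\,t\,\delta$, and both take the value $1952$ at $t=1$.

The invariants of a finite group of isometries form a nondegenerate subspace. So $M^G$ and $M^{G'}$ are symplectic subspaces of the same dimension, and some $\theta\in Sp(M)$ carries the first onto the second. Both groups act trivially on odd cohomology, so $F_\theta$ carries $H(Z)^G$ onto $H(Z)^{G'}$. Both groups fix $\Omega$, so $a\mapsto\iota_a\Omega$ is equivariant, and $\varphi$ carries $HT^*(Z)^G$ onto $HT^*(Z)^{G'}$. Thus $\HS(Z)^G\simeq\HS(Z)^{G'}$.

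We put $X_6=Z_G$ and $Y_6=Z_{G'}$. The isomorphism given by Lemma \ref{l2} is obtained from $F_\theta\otimes\mathrm{id}$ by pull-back and push-forward along finite maps and by rational rescaling, so it is algebraic. The other assertions of Proposition \ref{p2} for $n=6$ follow from Lemma \ref{l2}(3). The second Betti numbers of $X_6$ and $Y_6$ are $118$ and $86$. \\

\textbf{Fourth step:} We turn to the sevenfolds, and begin with a threefold carrying two involutions. Choose distinct complex numbers $\lambda_0,\dots,\lambda_5$, and let $S\subset\PP^5$ be defined by
$$\sum_lz_l^2=\sum_l\lambda_lz_l^2=\sum_l\lambda_l^2z_l^2=0.$$
By Vandermonde's determinant, every point of $S$ has at least four nonzero coordinates. It follows that $S$ is smooth, so it is a K3 surface, and that its coordinate hyperplane sections are smooth curves of genus five.

Let $\rho_l$ change the sign of $z_l$. It fixes a curve pointwise, so it changes the sign of the holomorphic $2$-form. Put
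$$\varepsilon=\rho_0\rho_1\rho_2,\qquad \sigma=\rho_1\rho_2.$$
The involution $\varepsilon$ has no fixed point on $S$, and it changes the sign of the $2$-form. The involution $\sigma$ preserves the $2$-form, and it fixes the eight points where $z_1=z_2=0$. The fixed locus of $\sigma\varepsilon=\rho_0$ has Euler characteristic $-8$. By the Lefschetz formula, the traces of $\sigma$ and $\sigma\varepsilon$ on $H(S)$ are $8$ and $-8$. So on the eigenspaces $H^\pm(S)$ of $\varepsilon$ we have
\begin{equation}\label{k3}
\tr(\sigma|H^+(S))=0,\qquad \tr(\sigma|H^-(S))=8.
\end{equation}

Let $T=(S\times E)/(\varepsilon,-1)$ be the associated Enriques Calabi--Yau threefold. It is smooth and has a volume form $\Omega$. Its even and odd cohomology are
$$M=H^+(S)\otimes H^{ev}(E),\qquad H^3(T)=H^-(S)\otimes H^1(E).$$
By the Lefschetz $(1,1)$ theorem, $M$ is spanned by algebraic classes, so the first step applies to $T$.

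We write $\sigma$ and $\nu$ for the commuting involutions of $T$ induced by $(\sigma,\mathrm{id})$ and $(\mathrm{id},-1)$, and we put $\sigma'=\sigma\nu$. The involution $\nu$ acts as $1$ on $M$ and as $-1$ on $H^3(T)$. So $\sigma$ fixes $\Omega$, while $\sigma'$ changes its sign. By (\ref{k3}), the polynomials $\sum\tr(\sigma|H^{p,q})x^py^q$ for $M$ and for $H^3(T)$ are respectively
$$(1-2t+t^2)(1+t)=\delta,\qquad \psi:=(x^2+6xy+y^2)(x+y).$$

In particular $\sigma$ has trace zero on $M$. Its two eigenspaces in $M$ are therefore orthogonal symplectic subspaces of the same dimension. Choose $\theta\in Sp(M)$ which exchanges them. Then on all of $H(T)$ we have
\begin{equation}\label{sign}
F_\theta\,\sigma=-\,\sigma'F_\theta .
\end{equation}
Indeed, on $M$ we have $\sigma'=\sigma$ and $\theta\sigma=-\sigma\theta$. On $H^3(T)$ we have $\sigma'=-\sigma$ and $F_\theta=\mathrm{id}$. \\

\textbf{Fifth and last step:} Let $G$ and $G'$ now be the groups of order two generated by $(\sigma,\sigma)$ and $(\sigma',\sigma')$, acting on $T\times T$. Both fix the volume form. By (\ref{sign}), the automorphism $F_\theta\otimes F_\theta$ of $H(T\times T)$ conjugates the first action into the second, because the two signs cancel.

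The algebra $HT^*(T\times T)$ acts faithfully on cohomology. Under this embedding, both the involutions and $\varphi\otimes\varphi$ act on it by conjugation. So $\varphi\otimes\varphi$ also conjugates the first action into the second. Hence
$$\HS(T\times T)^G\simeq\HS(T\times T)^{G'}.$$
The Hodge polynomials of these two spaces of invariants differ by
$$\tfrac12\big((\delta+\psi)^2-(\delta-\psi)^2\big)=2\,\delta\,\psi.$$
We put $X_7=(T\times T)_G$ and $Y_7=(T\times T)_{G'}$, and conclude by Lemma \ref{l2} as in the third step. We have $h^{3,0}(X_7)=2$ and $h^{3,0}(Y_7)=0$. This completes the proof of Proposition \ref{p2}.
\hfill $\Box$

\section{The classification theorem and some applications}

Let $\mathcal H_n$ be the space of polynomials $\big(\sum_{0\leq p,q\leq n}h^{p,q}x^py^q\big)z^n$ with rational coefficients satisfying the Hodge symmetries. Linear combinations of Hodge numbers, modulo these symmetries, are the linear forms on $\mathcal H_n$. A variety of dimension $n$ defines an element $[X]=h(X)z^n$ of $\mathcal H_n$.

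By \cite{ks}, the graded ring $\mathcal H=\bigoplus_n\mathcal H_n$ is the polynomial ring $\Q[A,B,C]$, where
$$A=(1+xy)z,\qquad B=(x+y)z,\qquad C=xyz^2.$$
It is generated by $[\PP^1]=A$, $[E]=A+B$ and $[\PP^2]=A^2-C$. Put
$$\Delta=(A^2-4C)\,A\,(A+B)=\delta\,(1+x)(1+y)\,z^4.$$
Let $J_n\subset\mathcal H_n$ be spanned by the differences $[X]-[Y]$, where $X$ and $Y$ have isomorphic Hochschild structures and equal Chern numbers. A linear form is determined if and only if it vanishes on $J_n$.

\begin{thm}\label{t1}
\begin{enumerate}
\item The space $J=\bigoplus_nJ_n$ is the ideal of $\mathcal H$ generated by $\Delta C$ and $\Delta B^3$.
\item The linear forms which vanish on $J_n$ are the linear combinations of the $d_k$, the $s_k$, the $\chi_p$, and $h^{0,0},h^{1,0},h^{2,0}$.
\end{enumerate}
\end{thm}

\textit{Proof:} Let $I\subset\mathcal H$ be the common kernel, in each degree, of the forms listed in $(2)$. We first compute it.

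The $d_k$, the $s_k$ and the $\chi_p$ are the coefficients obtained from the substitutions $y=x^{-1}$, $y=-x^{-1}$ and $y=-1$. These send $(A,B,C)$ respectively to
\begin{gather*}
\big(2z,\ (x+x^{-1})z,\ z^2\big),\qquad \big(0,\ (x-x^{-1})z,\ -z^2\big),\\
\big((1-x)z,\ (x-1)z,\ -xz^2\big).
\end{gather*}
Each image is a domain of dimension two, so each kernel is a prime ideal of height one. The kernels are therefore $(A^2-4C)$, $(A)$ and $(A+B)$, and their intersection is $(\Delta)$.

The forms $h^{0,0},h^{1,0},h^{2,0}$ are the coefficients obtained by setting $y=0$ and reducing modulo $x^3$. This sends $(A,B,C)$ to $(z,xz,0)$, so its kernel is $(C,B^3)$. It sends $\Delta$ to $(1+x)z^4$, which is not a zero divisor. Hence
$$I=\Delta\cdot(C,B^3).$$

By Proposition \ref{p1} and the Hirzebruch--Riemann--Roch theorem, $J\subset I$. By Lemma \ref{l2}(1), $J$ is stable under multiplication by $[W]$ for every variety $W$, since the Chern numbers of a product depend only on those of its factors. So $J$ is an ideal. By Proposition \ref{p2} it contains
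$$[X_6]-[Y_6]=32\,\Delta C,\qquad [X_7]-[Y_7]=2\,\Delta\,(B^3+4BC).$$
These two elements generate $I$. Thus $J=I$, which proves both assertions.
\hfill $\Box$ \\

The proof shows that $J$ is already spanned by the differences attached to the pairs $(X_6\times W,Y_6\times W)$ and $(X_7\times W,Y_7\times W)$, with $W$ a product of copies of $\PP^1$, $\PP^2$ and $E$. The theorem is therefore unchanged if only algebraic isomorphisms are allowed.

\begin{cor}\label{cor}
\begin{enumerate}
\item For $n\leq5$ every Hodge number is determined. For $n\geq6$ the determined linear combinations form a space of dimension $2n+3$, while $\dim\mathcal H_n=\lfloor(n+2)^2/4\rfloor$.
\item For $n\geq9$ the determined Hodge numbers are, up to symmetry, the eight listed in Corollary \ref{ci}.
\item Among varieties with trivial canonical bundle, $b_2$ is not determined for $n\geq6$, and $h^{p,0}$ is not determined for $n\geq7$ and $3\leq p\leq n-3$.
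\item There are two varieties of dimension nine, with trivial canonical bundles and with no nonzero vector fields or holomorphic $1$-forms, which have isomorphic Hochschild structures and different $h^{3,0}$.
\end{enumerate}
\end{cor}

\textit{Proof:} The formula for $\dim\mathcal H_n$ counts the monomials in $A,B,C$. We have $J_n=0$ for $n\leq5$, and $\dim J_n=\dim\mathcal H_{n-4}-3$ for $n\geq6$. This gives $(1)$.

For $(2)$, call a polynomial $g(t)$ \emph{$e$-palindromic} if $g(t)=t^eg(1/t)$. Dropping $z$, write an element of $\mathcal H_{n-4}$ as
$$f=f_0(t)+\sum_{k\geq1}(x^k+y^k)f_k(t),$$
where $f_k$ is $(n-4-k)$-palindromic. It lies in $(C,B^3)$ if and only if $f_0(0)=f_1(0)=f_2(0)=0$. The corresponding components of $\Delta f$ are $\delta r_k$, where
$$r_0=(1+t)f_0+2tf_1,\qquad r_k=f_{k-1}+(1+t)f_k+tf_{k+1}\quad(k\geq1).$$
The number $h^{q+k,q}$ is the coefficient of $t^q$ in $\delta r_k$.

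Fix $k$, and let $f$ vary in $(C,B^3)$. For $k\geq3$, the formulas show that $r_k$ runs through all $e$-palindromic polynomials, with $e=n-k-3$. For $k\leq2$, they show that $r_k/t$ does so, with $e=n-k-5$. If $e<0$ the whole diagonal vanishes. If $e\geq0$, the products of $\delta$ with $e$-palindromic polynomials are exactly the $(e+3)$-palindromic polynomials $g$ with $g(1)=g(-1)=0$.

For $e$ even this is one relation, which involves all the independent coefficients of $g$, and there are at least two of them. For $e$ odd it says that the coefficients of even index have sum zero, and likewise those of odd index. So a coefficient of $g$ is forced to vanish only if $e=1$ and its index is $1$ or $3$.

Now let $n\geq9$. For $k\leq2$ we have $e\geq2$, so up to symmetry only $h^{k,0}$ vanishes on $J_n$. For $k\geq3$, the case $e=1$ gives $h^{n-3,1}$, and the cases $e<0$ give $h^{n-2,0}$, $h^{n-1,1}$, $h^{n-1,0}$ and $h^{n,0}$. This proves $(2)$.

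For $(3)$, multiply the pairs of Proposition \ref{p2} by powers of $E$. For the first pair, the second Betti numbers differ by $32$. For the second pair, the polynomials $\sum_ph^{p,0}x^p$ differ by $2x^3(1+x)^{n-6}$.

For $(4)$, translation by $\tau$ on $E$ induces a free involution of $T$, which is trivial on cohomology. Take the quotients of $T^3$ by $(\sigma,\sigma,\tau)$ and by $(\sigma',\sigma',\tau)$. As in the fifth step, $F_\theta\otimes F_\theta\otimes\mathrm{id}$ identifies their Hochschild structures. Their numbers $h^{3,0}$ are $3$ and $1$. They have no nonzero vector fields or holomorphic $1$-forms, because $HT^1(T)\simeq H_2(T)=0$.
\hfill $\Box$ \\

By contrast, the multiplication on $HH_*(X)$ considered in \cite{tv} determines every Hodge number in a given dimension $n$. This is a standard use of the hard Lefschetz theorem. The algebra in question is $\bigoplus_kH_k(X)$ with the cup product, and a nilpotent element $c\in H_0(X)$ raises degrees by at least two. So the rank of $c^{\,j}$ on $H_k(X)$ is at most
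$$\sum_{\substack{p-q=k\\ p+q<n-j}}h^{p,q}\ +\sum_{\substack{p-q=k\\ p+q\geq n+j}}h^{p,q},$$
with equality for a K\"ahler class. These maximal ranks depend only on the graded algebra, and their successive differences in $j$ give all the $h^{p,q}$. The ideal $\Delta\cdot(C,B^3)$ is thus exactly the linear information on Hodge numbers which is lost when the product of functions on $LX$ is replaced by the Hochschild structure and the Chern numbers.

\begin{thebibliography}{CRV}

\bibitem[Ab1]{ab1} R. Abuaf, \textit{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

\bibitem[Ab2]{ab2} R. Abuaf, \textit{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem[AB]{adbr} N. Addington, D. Bragg, \textit{Hodge numbers are not derived invariants in positive characteristic}, Math. Ann. \textbf{387} (2023).

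\bibitem[An]{an} B. Antieau, \textit{Hodge numbers are derived invariants for complex fourfolds}, July 2026, \texttt{antieau.github.io/2026/07/31/hodge-fourfolds.html}.

\bibitem[CRV]{crv} D. Calaque, C. Rossi, M. Van den Bergh, \textit{C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math. \textbf{176} (2012).

\bibitem[Ca]{ca} A. C\u{a}ld\u{a}raru, \textit{The Mukai pairing II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv. Math. \textbf{194} (2005).

\bibitem[CH]{ch} S. Cynk, K. Hulek, \textit{Higher-dimensional modular Calabi--Yau manifolds}, Canad. Math. Bull. \textbf{50} (2007).

\bibitem[Hu]{hu} D. Huybrechts, \textit{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Kon]{kon} A. Konovalov, \textit{Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

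\bibitem[Ko]{ko} M. Kontsevich, \textit{Homological algebra of mirror symmetry}, Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995.

\bibitem[KS]{ks} D. Kotschick, S. Schreieder, \textit{The Hodge ring of K\"ahler manifolds}, Compos. Math. \textbf{149} (2013).

\bibitem[MS]{ms} E. Macr\`i, P. Stellari, \textit{Infinitesimal derived Torelli theorem for K3 surfaces}, Int. Math. Res. Not. (2009).

\bibitem[PS]{ps} M. Popa, C. Schnell, \textit{Derived invariance of the number of holomorphic $1$-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem[TV]{tv} B. To\"en, G. Vezzosi, \textit{Alg\`ebres simpliciales $S^1$-\'equivariantes et th\'eorie de de Rham}, arXiv preprint, April 2009.

\end{thebibliography}

\end{document}
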